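# Maximum likelihood estimation for Wishart processes with an arbitrary drift matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator (MLE) of the drift parameters $(b,\alpha)$ of a Wishart process with no assumption on the matrix $b$. For $\alpha>d+1$ we prove that the MLE of $b$ is always consistent, and we find the exact order of the observed information in every direction. Wilks' theorem holds whenever $b$ has no eigenvalue on the imaginary axis. This includes repeated explosive eigenvalues, where least squares for vector autoregressions is inconsistent. For all $\alpha>d-1$ we obtain the limit law of the MLE when the explosive eigenvalues have geometric multiplicity one, and that of the symmetric MLE for every symmetric $b$. The latter solves a problem of Alfonsi, Kebaier and Rey.

## 1. Introduction and results

Let $\mathcal M_d$ and $\mathcal S_d$ be the real and the real symmetric $d\times d$ matrices. We observe on $[0,T]$ the Wishart process
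$$dX_t=(\alpha I+bX_t+X_tb^\top)\,dt+dM_t,\qquad dM_t=\sqrt{X_t}\,dW_t+dW_t^\top\sqrt{X_t},$$
with $X_0=x_0\succ0$, $\alpha>d-1$ and $b\in\mathcal M_d$. A general invertible diffusion matrix is read off from the quadratic variation and removed by a linear change of variables. The aim is to estimate $\theta=(b,\alpha)$.

### Previous results

The case $d=1$ is treated in [13, 5]. For $d\ge2$, the best results I know of are those of Alfonsi, Kebaier and Rey [1]. They obtain limit laws for:

- the unconstrained MLE, when $b+b^\top\prec0$;
- the MLE over symmetric matrices, when $b\prec0$ or $b=b_0I$ with $b_0\ge0$;
- the MLE over diagonal matrices, which reduces to $d=1$.

They leave open every nonergodic case for the unconstrained MLE. They ask for a theorem covering all symmetric $b$, and observe numerically that an off-diagonal entry seems to converge at the faster of the two diagonal rates.

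For other affine diffusions, nonergodic results exist for the Heston model [2] and for a special supercritical $AD(1,n)$ model [4]. For Ornstein–Uhlenbeck processes, Basak and Lee [3] prove consistency under a multiplicity restriction on the explosive eigenvalues. In vector autoregressions, least squares is inconsistent when an explosive root has geometric multiplicity above one [12, 14].

### Notation

Write $\langle A,B\rangle=\operatorname{Tr}AB^\top$, $|A|^2=\langle A,A\rangle$ and $A[x]=AxA^\top$. The pseudoinverse of $q$ is $q^\dagger$. We identify quadratic forms with the associated bilinear forms and operators.

For $y\in\mathcal M_d$, let $\Pi_y$ be the orthogonal projection onto $\mathcal S_dy$. Lemma 1 gives an explicit decomposition
$$hy=\Gamma_y(h)\,y+y\,A_y(h),$$
with $\Gamma_y(h)$ symmetric and $A_y(h)$ antisymmetric. Its first term is $\Pi_y(hy)$.

By [1, Section 1], for $\eta=(h,a)$ the log-likelihood ratio of $\theta+\eta$ to $\theta$ is $\mathsf S_T(\eta)-\frac12\mathsf I_T(\eta)$, where
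$$\mathsf S_T(h,a)=\frac12\int_0^T\Big\langle\Gamma_{\sqrt{X_t}}(h)+\frac a2X_t^{-1},\,dM_t\Big\rangle,\qquad \mathsf I_T(\eta)=\langle\mathsf S(\eta)\rangle_T .$$
A *model* is a linear subspace $\mathcal H\subset\mathcal M_d\times\mathbb R$. The MLE over $\theta+\mathcal H$ satisfies $\hat\theta_T-\theta=\mathsf I_T^{-1}\mathsf S_T$, with both forms restricted to $\mathcal H$.

Split $\mathbb R^d=E_+\oplus E_0\oplus E_-$ according to the sign of the real parts of the eigenvalues of $b$. Let $\pi_+,\pi_0,\pi_-$ be the spectral projections. We use the following spectral data.

- $\Omega$ acts as $i\operatorname{Im}\lambda$ on the generalized eigenspace of each $\lambda$ with $\operatorname{Re}\lambda\ge0$, and as $0$ on $E_-$.
- $N=(b-\Omega)\pi_0$ is nilpotent. Choose a basis of Jordan chains $e,Ne,N^2e,\dots$ of $b|_{E_0}$, closed under conjugation. Put $JN^je=jN^je$, and $J=0$ on $E_\pm$.
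- $\ell$ is the largest length of these chains, with $\ell=0$ if $E_0=0$. The sum of their squared lengths is $\kappa$.

Set
$$\gamma=-2\operatorname{Tr}(b\pi_-),\qquad \kappa_T=\gamma T+\kappa\log T,\qquad D_T=e^{T(b-\Omega)}\pi_++T^{J+1}\pi_0+\sqrt T\,\pi_- .$$
Let $Z$ be the a.s. limit of $Z_t=(e^{-tb}\pi_+)[X_t]$. It exists and is nondegenerate on $E_+$ (Section 2).

**Convention.** We allow $a\neq0$ only if $\alpha>d+1$ and $E_+\ne\mathbb R^d$. Otherwise $\alpha$ is known. If $E_+=\mathbb R^d$, then $\int_0^\infty\operatorname{Tr}X_t^{-1}dt<\infty$ for $\alpha>d+1$. The laws for these $\alpha$ are then equivalent on $[0,\infty)$, so $\alpha$ has no consistent estimator. Estimating it anyway does not harm $\hat b_T$; see the final remark.

### Results

With $y_t=e^{tb}Z^{1/2}$, define the norm
$$\|(h,a)\|_T^2=\int_0^T\!\Big(|\Gamma_{y_t}(h)y_t|^2+(1+t)^{2\ell-1}|A_{y_t}(h)|^2\Big)dt+T|h|^2+|hT^{J+1}\pi_0|^2+\kappa_Ta^2 .$$
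For quadratic forms, $\asymp_P$ means that the supremum of their ratio and the supremum of its reciprocal are both tight.

**Theorem 1 (every drift matrix).** *Let $\alpha>d+1$, let $b\in\mathcal M_d$ be arbitrary, and let $\mathcal H$ be any model.*

*(a) We have $\mathsf I_T\asymp_P\|\cdot\|_T^2$ and $\|\hat\theta_T-\theta\|_T=O_P(1)$. In particular $\sqrt T(\hat b_T-b)$ and $\sqrt{\kappa_T}(\hat\alpha_T-\alpha)$ are tight.*

*(b) If $E_0=0$, then $\mathsf I_T^{1/2}(\hat\theta_T-\theta)$ converges in law to a standard Gaussian vector of $\mathcal H$, independent of $Z$. Hence twice the maximal log-likelihood ratio converges to $\chi^2_{\dim\mathcal H}$.*

For example, let $b=b_0I$ with $b_0>0$ and $d\ge2$. Then
$$\|h\|_T^2\asymp e^{2b_0T}|hZ+Zh^\top|^2+T|h|^2 .$$
The unconstrained MLE therefore has exact rate $\sqrt T$ along a random subspace of dimension $d(d-1)/2$, although the symmetric MLE has rate $e^{b_0T}$.

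Call $b$ *regular* if each eigenvalue with positive real part has geometric multiplicity one. Jordan blocks and complex eigenvalues are allowed, and $b|_{E_0\oplus E_-}$ is unrestricted.

**Theorem 2 (limit laws).** *Let $\alpha>d-1$ and $b\in\mathcal M_d$. Let $T\to\infty$ along a sequence on which $e^{T\Omega}\pi_+$ has a limit $g_+$; this is no restriction if the explosive eigenvalues are real. In the coordinates $\eta=(uD_T^{-1},a/\sqrt{\kappa_T})$, the pair $(\mathsf S_T,\mathsf I_T)$ converges in law to the pair $(\mathsf S,\mathsf I)$ defined in Section 3.2.*

*If $b$ is regular, then $\mathsf I\succ0$ a.s., and the unconstrained MLE satisfies*
$$\big((\hat b_T-b)D_T,\ \sqrt{\kappa_T}(\hat\alpha_T-\alpha)\big)\Rightarrow\mathsf I^{-1}\mathsf S .$$
*When $\alpha$ is estimated, the last coordinate $\zeta$ of the limit is a centred Gaussian. Its variance is $4\alpha(\alpha-d-1)/(d+1)$ if $\gamma>0$, and $4(\alpha-d-1)$ if $\gamma=0$.*

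Now let $b$ be symmetric. After a rotation, $b=\operatorname{diag}(b_1\ge\dots\ge b_d)$. Then $D_T=\operatorname{diag}(r_i)$, where $r_i$ is $e^{b_iT}$, $T$ or $\sqrt T$ according as $b_i$ is positive, zero or negative. Group indices with the same rate into blocks. Let $\mathcal T$ be the space of block lower triangular matrices with symmetric diagonal blocks.

Take the following independent objects: $Z$; a Wishart process $X^0$ on $E_0$ with parameters $(0,\alpha)$, started at $0$; and a $d\times d$ matrix $\mathbf G$ of standard Gaussians. Put
$$\mathbf R=\Big(\frac{Z_{ij}}{b_i+b_j}\Big)_{b_i,b_j>0}\oplus\int_0^1X^0_s\,ds\ \oplus\ \operatorname{diag}\Big(\frac{\alpha}{2|b_i|}\Big)_{b_i<0}.$$
Let $\mathbf M$ be $\mathbf G\mathbf R^{1/2}$ with its $E_0\times E_0$ block replaced by $\frac12(X_1^0-\alpha I)$.

**Theorem 3 (every symmetric matrix).** *Let $\alpha>d-1$ be known and let $b\in\mathcal S_d$ be arbitrary. The MLE over $\mathcal S_d$ satisfies $(\hat b_T-b)D_T\Rightarrow\mathbf U$, where $\mathbf U$ is the unique element of $\mathcal T$ with $\mathbf U\mathbf R-\mathbf M\perp\mathcal T$. Thus entry $(i,j)$ converges at rate $\max(r_i,r_j)$.*

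*If $\alpha$ is also estimated, the joint limit is $(\mathbf U+\zeta b\pi_-/(\alpha\sqrt\gamma),\ \zeta)$, with $\zeta$ as in Theorem 2 and independent of $\mathbf U$.*

Here and below, terms containing $1/\sqrt\gamma$ are omitted when $\gamma=0$.

The rates in Theorems 2 and 3 cannot be improved. Indeed the local log-likelihood ratios are tight, so the true law is contiguous to the local alternatives. When $E_0=0$, the limit is mixed normal and the MLE is efficient in the sense of [10].

Some cases are not covered. I do not treat $\alpha=d-1$, or estimation of $\alpha\le d+1$. For the unconstrained MLE at a nonregular $b$ I need $\alpha>d+1$; if moreover $E_0\ne0$, I obtain rates but no limit law.

## 2. Preliminaries

The next decomposition is the horizontal–vertical splitting of Bures–Wasserstein geometry [6].

**Lemma 1.** *For $y,h\in\mathcal M_d$ there are a symmetric $\Gamma=\Gamma_y(h)$ and an antisymmetric $A=A_y(h)$, linear in $h$ and of norm at most $2|h|$, with $hy=\Gamma y+yA$. If $\sigma_*$ is the least nonzero singular value of $y$, then $|\Gamma|\le\sqrt2|\Gamma y|/\sigma_*$. For $Y=y+r$,*
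$$\Pi_Y(hY)=\Gamma Y+\Pi_Y\big((h-\Gamma)r-rA\big).\tag{1}$$
*In particular $y\mapsto\Pi_y(hy)$ is Lipschitz with constant $C|h|$.*

*Proof.* Write $h,\Gamma$ in a left singular basis of $y$, and $A$ in the corresponding right singular basis. With singular values $\sigma_i$ and $0/0=0$, set
$$\Gamma_{ij}=\frac{h_{ij}\sigma_j^2+h_{ji}\sigma_i^2}{\sigma_i^2+\sigma_j^2},\qquad A_{ij}=\frac{\sigma_i\sigma_j(h_{ij}-h_{ji})}{\sigma_i^2+\sigma_j^2}.$$
The decomposition and the bounds follow by inspection. Finally, $hY=\Gamma Y+YA+(h-\Gamma)r-rA$ and $YA\perp\mathcal S_dY$. ∎

Note that $|\Gamma y|$ and $|A|$ depend on $y$ only through $yy^\top$.

Let $\mathcal W_\alpha(q,m)$, or simply $\mathcal W(q,m)$, be the noncentral Wishart law with Laplace transform
$$v\mapsto\det(I+2qv)^{-\alpha/2}\exp\big(-\operatorname{Tr}[v(I+2qv)^{-1}m]\big).$$
It is weakly continuous in $(q,m)$, has mean $\alpha q+m$, and has locally bounded moments.

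We use three facts from [8, 11]. The Wishart martingale problem is well posed for $\alpha\ge d-1$, including for singular diffusion matrices. The transition law of $X$ is $\mathcal W(\int_0^te^{sb}[I]ds,\ e^{tb}[x])$. If $q\succ0$ and $\alpha>d-1$, then $\mathcal W_\alpha(q,m)$ has a density.

**Lemma 2.** *If $q+m\succ0$, then $\mathcal W(q,m)$ is carried by positive definite matrices. It has a density on the affine space of symmetric matrices whose quadratic form agrees with that of $m$ on $\ker q$.*

*Proof.* Let $k=\dim\ker q$. Taking a Schur complement, write $m=G_0G_0^\top+m'$, with $G_0$ of size $d\times k$ and $m'\succeq0$ supported on $\operatorname{ran}q$. By Laplace transforms, the law is that of $GG^\top+S$. Here $G-G_0$ has independent $\mathcal N(0,q)$ columns, and $S\sim\mathcal W_{\alpha-k}(q,m')$ is independent of $G$.

Relative to $\ker q\oplus\operatorname{ran}q$, the first diagonal block is fixed and invertible. The off-diagonal block is a nondegenerate Gaussian. The Schur complement is $S$, which has a density because $\alpha-k>d-k-1$. ∎

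Put $q_\pm=\int_0^\infty e^{\mp tb}[\pi_\pm\pi_\pm^\top]dt$, which has range $E_\pm$. The process $Z_t$ is an $L^1$-bounded martingale plus a convergent deterministic term. So it converges a.s. to $Z\sim\mathcal W(q_+,\pi_+[x_0])$, which has a density on the symmetric matrices supported on $E_+$.

For a subspace $\mathcal V\subset\mathcal M_d$, let $\phi_{\mathcal V}(u;x)$ be the squared norm of the projection of $u\sqrt x$ onto $\mathcal V\sqrt x$. It is continuous in $(\mathcal V,u,x)$ for $x\succ0$, and
$$\phi_{\mathcal V}(u;x)\le\operatorname{Tr}u[x],\qquad\phi_{\mathcal V}(h;\Lambda[x])=\phi_{\mathcal V\Lambda}(h\Lambda;x),\qquad\phi_{\mathcal V}(u;x)=0\iff ux\perp\mathcal V.\tag2$$

Let $L_t=2\mathsf S_t(0,1)$, so that $\langle L\rangle_T=\int_0^T\operatorname{Tr}X_t^{-1}dt$. Computing brackets gives, for $c\in\mathcal S_d$,
$$\mathsf I_T(h,a)=\int_0^T\phi_{\mathcal S_d}(h;X_t)\,dt+aT\operatorname{Tr}h+\tfrac{a^2}4\langle L\rangle_T,\tag3$$
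$$d\langle\mathsf S(h,a),\operatorname{Tr}cX\rangle_t=\big(2\operatorname{Tr}(hX_tc)+a\operatorname{Tr}c\big)\,dt.\tag4$$
For $\alpha>d+1$ the process stays positive definite, and Itô's formula gives (see [1])
$$\log\det X_T=\log\det x_0+2T\operatorname{Tr}b+(\alpha-d-1)\langle L\rangle_T+2L_T.\tag5$$

## 3. Proof of Theorem 2

### 3.1 Normalization and averaging

Let $g_t=e^{t\Omega}$. This flow equidistributes in its closure, a torus $\mathbb T$ with Haar measure $dg$. Put
$$\pi_*=\lim_{T\to\infty}T^{-J}\pi_0,\qquad\Sigma=\int_{\mathbb T}g[\pi_*\pi_*^\top]\,dg,\qquad q_0(s)=\int_0^se^{rN}[\Sigma]\,dr .$$
The range of $\Sigma$ is spanned by the first vectors of the Jordan chains. So $q_0(s)$ has range $E_0$ for $s>0$.

We scale $E_0$ as is done for unstable autoregressions [7]. For $t\le T$, let
$$\Lambda_{t,T}=e^{t(b-\Omega)}\pi_++T^{J+1/2}\pi_0+\pi_-,\qquad\xi_t=(g_t\Lambda_{t,T})^{-1}[X_t].$$
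Since $T^{-J}NT^J=N/T$, we have $\xi_t\sim\mathcal W(\int_0^t\psi\psi^\top dv,\ \psi(0)[x_0])$, where
$$\psi(v)=e^{-vb}\pi_++T^{-1/2}e^{(t-v)N/T}g_v^{-1}T^{-J}\pi_0+e^{(t-v)b}\pi_- .$$
The first term is concentrated near $v=0$, the second is uniformly $O(T^{-1/2})$, and the third is concentrated near $v=t$. They are therefore asymptotically orthogonal in $L^2$. For $t=sT$ we get
$$\int_0^t\psi\psi^\top dv\to q_++q_0(s)+q_-\succ0,\tag6$$
locally uniformly in $s\in(0,1]$. Thus $\xi_t$ has bounded moments for $t\le T$, and is tight in the open cone for $\varepsilon T\le t\le T$.

Let $t_T=T/\log T$ and $\Xi^{(T)}_s=(I-\pi_-)[\xi_{\max(sT,t_T)}]$. Then $\Xi^{(T)}_0\to Z$ in probability. For $t=sT\ge t_T$, put
$$\beta_s=\sqrt T(I-\pi_-)(g_t\Lambda_{t,T})^{-1}=g_t^{-1}\pi_*+o(1).$$
By Itô's formula, $\Xi^{(T)}$ has drift $\alpha\beta\beta^\top+N\Xi^{(T)}+\Xi^{(T)}N^\top$. The bracket of $\operatorname{Tr}c\,\Xi^{(T)}$ has density $4\operatorname{Tr}(c\,\Xi^{(T)}c\,\beta\beta^\top)$. The moment bounds then make $\Xi^{(T)}$ tight in $C[0,1]$.

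**Lemma 3.** *Let $f(s,g,\xi)$ be continuous for $s\in(0,1]$, $g\in\mathbb T$ and $\xi\succ0$, with $|f|\le C(1+|\xi|)$. Then, uniformly in $s\le1$ and in probability,*
$$\int_0^s\Big(f(r,g_{rT},\xi_{rT})-\iint f(r,g,\xi)\,\mathcal W(q_-,\Xi_r^{(T)})(d\xi)\,dg\Big)dr\to0 .$$

*Proof.* By the moment bounds and tightness, we may take $f$ compactly supported. Write $f_t=f(t/T,g_t,\xi_t)$ and $t'=t-\sqrt T$. The variables $f_t-\mathbb E[f_t\mid\mathcal F_{t'}]$ are bounded, and uncorrelated at lags above $\sqrt T$. Their time average therefore tends to $0$ in $L^2$.

Given $\mathcal F_{t'}$, the law of $\xi_t$ is $\mathcal W(q,m)$, with
$$q=\int_{t'}^t\psi\psi^\top dv\to q_-,\qquad m=(\pi_++e^{N/\sqrt T}\pi_0+e^{\sqrt Tb}\pi_-)[\xi_{t'}]=\Xi^{(T)}_{t/T}+o_P(1).$$
So we may replace $f_t$ by its average under $\mathcal W(q_-,\Xi^{(T)}_{t/T})$. Finally, $\Xi^{(T)}$ is tight in $C[0,1]$, so we may freeze it on short intervals and use the equidistribution of $g_t$. Uniformity in $s$ follows because $f$ is bounded. ∎

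### 3.2 The limit

The Plücker coordinates of $\mathcal S_d\Lambda_{t,t}$ are finite combinations of functions $t^ke^{\lambda t}$ with $k,\lambda$ real. The same holds for $\mathcal S_d\Lambda_{t,t}\pi_+$ and for the entries of $\Lambda_{t,t}$. Dividing by the leading term shows that the following limits exist:
$$\mathcal T_s=\lim\mathcal S_d\Lambda_{sT,T},\qquad\mathcal T_+=\lim\mathcal S_d\Lambda_{T,T}\pi_+,\qquad\bar\Lambda=\lim\Lambda_{sT,T}/|\Lambda_{sT,T}| .$$
For the first we use $\Lambda_{sT,T}=\Lambda_{sT,sT}(\pi_++s^{-J-1/2}\pi_0+\pi_-)$, which also gives local uniformity in $s\in(0,1]$. The matrix $\bar\Lambda\ne0$ does not depend on $s$, and $\mathcal S_d\bar\Lambda\subset\mathcal T_s$. If $E_+\ne0$, then $\bar\Lambda=\bar\Lambda\pi_+$ and $\mathcal S_d\bar\Lambda\subset\mathcal T_+$.

Let $\Xi$ solve
$$d\Xi=(\alpha\Sigma+N\Xi+\Xi N^\top)ds+\sqrt\Xi\,dW\sqrt\Sigma+\sqrt\Sigma\,dW^\top\sqrt\Xi,\qquad\Xi_0=Z.$$
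For $u\pi_+=0$, let $\mathsf M(u,a)$ be a continuous martingale, linear in $(u,a)$ and started at $0$, with
$$\frac{d\langle\mathsf M(u,a)\rangle_s}{ds}=\iint\phi_{\mathcal T_s}(u;g[\xi])\,\mathcal W(q_-,\Xi_s)(d\xi)\,dg+\frac{a\operatorname{Tr}(u\pi_-)}{\sqrt\gamma}+\frac{a^2}{4(\alpha-d-1)},\tag7$$
$$\frac{d\langle\mathsf M(u,a),\operatorname{Tr}c\,\Xi\rangle_s}{ds}=2\int\operatorname{Tr}(g^{-1}\pi_*ug\,\Xi_sc)\,dg.\tag8$$

These conditions determine the joint law. Indeed, (8) determines the projection of $\mathsf M$ onto stochastic integrals against the martingale part of $\Xi$. The martingale problem for $\Xi$ is well posed, so every bounded functional of $\Xi$ is its initial conditional mean plus such an integral [9, Section III.4]. It is thus orthogonal to the exponential martingales of the remainder. Hence, given $\Xi$, the remainder is a centred Gaussian process, whose covariance is fixed by (7).

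For $u=u\pi_+$, put
$$\mathsf I^+(u)=\int_0^\infty\phi_{\mathcal T_+}\big(u;(g_+e^{-rb})[Z]\big)\,dr .$$
Given $(\Xi,\mathsf M)$, let $\mathsf S^+$ be a centred Gaussian linear form with variance $\mathsf I^+$. Finally define
$$\mathsf S(u,a)=\mathsf S^+(u\pi_+)+\mathsf M_1(u-u\pi_+,a),\qquad\mathsf I(u,a)=\mathsf I^+(u\pi_+)+\langle\mathsf M(u-u\pi_+,a)\rangle_1 .$$

### 3.3 Convergence

*Directions with $u\pi_+=0$.* For $h=uD_T^{-1}$ we have $h\Lambda_{t,T}=T^{-1/2}u$. By (2) and (3), the bracket of $s\mapsto\mathsf S_{sT}(h,0)$ has density
$$\phi_{\mathcal S_d\Lambda_{t,T}}(u;g_t[\xi_t]),\qquad t=sT .$$
By (4), its bracket with $\operatorname{Tr}c\,\Xi^{(T)}$ has density $2\operatorname{Tr}(\beta_sug_t\xi_t(I-\pi_-)^\top c)$. Both densities are $O(|\xi_t|)$, so the martingales are tight. By Lemma 3, every joint limit point solves the martingale problem of Section 3.2 (see [9, Chapter IX]).

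*The direction $a$.* By (6), $\log\det X_T=2\log\det\Lambda_{T,T}+O_P(1)$. So (5) becomes
$$(\alpha-d-1)\langle L\rangle_T+2L_T=\kappa_T+O_P(1).$$
This forces $\langle L\rangle_\infty=\infty$. Hence $L_T=o(\langle L\rangle_T)$ and $\langle L\rangle_T/\kappa_T\to1/(\alpha-d-1)$. The cross term in (3) tends to $a\operatorname{Tr}(u\pi_-)/\sqrt\gamma$. The bracket of $L/\sqrt{\kappa_T}$ with $\Xi^{(T)}$ is $O(\kappa_T^{-1/2})$. If $\gamma>0$, this gives (7) and (8).

If $\gamma=0$, then $\kappa_{t_T}\sim\kappa_T$, so we may replace $L_T$ by $L_{t_T}$. By the stable martingale central limit theorem, $L_{t_T}/\sqrt{\kappa_T}$ is asymptotically Gaussian and independent of $Z$. We add it to the initial condition of the martingale problem. It is then independent of the rest of the limit, as (7) and (8) require.

*Directions with $u=u\pi_+$.* Now $|h|$ is exponentially small in $T$, while $\mathbb E|(I-\pi_+)\sqrt{X_t}|^2$ grows at most polynomially. By the Lipschitz bound in Lemma 1, we may replace $X_t$ in (3) by $\pi_+[X_t]=e^{tb}[Z_t]$. With $r=T-t$, the integrand becomes
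$$\phi_{\mathcal S_d\Lambda_{T,T}\pi_+}\big(u;(g_Te^{-rb})[Z_{T-r}]\big).$$
Since $Z$ is nondegenerate on $E_+$, dominated convergence gives $\mathsf I_T(h,0)\to\mathsf I^+(u)$ in probability.

Asymptotically, all of this bracket accumulates on $[T-\sqrt T,T]$, and none of the earlier brackets does. So the cross brackets vanish. The limit $\mathsf I^+$ is a function of $Z$, which is asymptotically known at time $T-\sqrt T$. The martingale central limit theorem, applied conditionally on $\mathcal F_{T-\sqrt T}$, gives $\mathsf S^+$ jointly with the rest.

### 3.4 Nondegeneracy

By (2), if $\phi_{\mathcal V}(u;x)=0$ and $\mathcal V\supset\mathcal S_d\bar\Lambda$, then
$$ux\bar\Lambda^\top\text{ is antisymmetric.}\tag9$$
We use repeatedly that an antisymmetric matrix of rank at most one is zero.

*Suppose $u\pi_+=0$ and $\mathsf I(u,0)=0$.* By Lemma 2 and continuity, (9) holds for all $s$ and all symmetric $x$ with $(I-\pi_-)[x]=\Xi_s$. Apply Lemma 2 again, within $E_+\oplus E_0$. It shows that the finite-dimensional laws of $\Xi-Z$ have densities on
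$$\{x\in\mathcal S_d: x=(I-\pi_-)[x],\ \pi_+[x]=0\},$$
so the values of $\Xi-Z$ a.s. span this space. Hence (9) holds for every symmetric $x$ with $\pi_+[x]=0$.

If $E_+=0$, take $x=vv^\top$. Then $uv=0$ whenever $\bar\Lambda v\ne0$, so $u=0$. Otherwise take $x=vw^\top+wv^\top$, with $v\in E_+$, $\bar\Lambda v\neq0$ and $w\in E_0\oplus E_-$. Then $uw=0$, so again $u=0$.

*The direction $a$.* If $\gamma=0$, then $\eta^*=(0,1)$ is $\mathsf I$-orthogonal to all $(u,0)$.

If $\gamma>0$, let $c=\pi_-^\top q_-^\dagger\pi_-$. Then $c\Lambda_{t,T}=c$, so $c\in\mathcal T_s$. Also $q_-c=\pi_-$, and the identity $bq_-+q_-b^\top=-\pi_-\pi_-^\top$ gives $\operatorname{Tr}c=\gamma$. By (7), $\mathsf I((u,0),(c,0))=\alpha\operatorname{Tr}(u\pi_-)$. Therefore $\eta^*=(-c/(2\alpha\sqrt\gamma),1)$ is orthogonal to all $(u,0)$, and
$$\mathsf I(\eta^*)=\frac1{4(\alpha-d-1)}-\frac1{4\alpha}>0 .$$

In both cases $\zeta=\mathsf M_1(\eta^*)/\mathsf I(\eta^*)$. The martingale $\mathsf M(\eta^*)$ has a deterministic bracket, so $\zeta$ is Gaussian with the stated variance.

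*Suppose $b$ is regular, $u=u\pi_+$ and $\mathsf I^+(u)=0$.* Then (9) holds for $x=(g_+e^{-rb})[Z]$ and all $r\ge0$. This is a linear system in $u$, with coefficients linear in $Z$. Since $Z$ has a density, it suffices to find one value of $Z$ for which the system is injective: some minor is then a nonzero polynomial in $Z$.

By regularity, $b|_{E_+}$ has a cyclic vector $v$. Take $Z=vv^\top$. The analytic curve $v_r=g_+e^{-rb}v$ spans $E_+$, so $\bar\Lambda v_r\ne0$ outside a discrete set. Then (9) gives $uv_r\equiv0$, so $u=0$.

Thus $\mathsf I\succ0$ for regular $b$, and the continuous mapping theorem completes the proof. ∎

## 4. Proof of Theorem 3

The matrix $(\hat b_T-b)D_T$ maximizes the local log-likelihood over $\mathcal S_dD_T$, and $\mathcal S_dD_T\to\mathcal T$. Likewise $\mathcal T_s=\mathcal T$ and $\mathcal T_+=\mathcal T\pi_+$. Here $\Omega=N=0$ and $\pi_*=\pi_0$. The $E_0$ block of $\Xi$ is autonomous and is $X^0$.

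If $u\in\mathcal T$, then $u\pi_+$ and $u-u\pi_+$ also lie in $\mathcal T$. The projections in $\phi$ then act trivially, so $\mathsf I(u,0)=\operatorname{Tr}(u\mathbf Ru^\top)$. This is positive definite on $\mathcal T$, with no regularity assumption.

If $u$ is supported on the $E_0\times E_0$ block, then (7) and (8) give $\mathsf M_1(u,0)=\frac12\operatorname{Tr}u(X_1^0-\alpha I)$. Indeed, the difference of the two martingales has zero bracket. If that block of $u\in\mathcal T$ is zero, then (8) vanishes, and $\mathsf S(u,0)$ is conditionally Gaussian. Hence $\mathsf S(u,0)=\langle u,\mathbf M\rangle$ on $\mathcal T$, jointly in law with $\mathbf R$.

The maximizers therefore converge to the maximizer of $\langle u,\mathbf M\rangle-\frac12\operatorname{Tr}(u\mathbf Ru^\top)$ over $\mathcal T$, which is $\mathbf U$.

If $\alpha$ is unknown, we add the orthogonal direction $\eta^*$, in which now $c=-2b\pi_-$. The martingale $\mathsf M(\eta^*)$ has a deterministic bracket and is orthogonal to $\Xi$ and to every $\mathsf M(u,0)$. So $\zeta$ is independent of $\mathbf U$. ∎

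## 5. Proof of Theorem 1

For nonregular $b$, the leading term of the score integrand can cancel in directions that depend on $Z$. What remains depends on the *future* noise. The same phenomenon causes the inconsistency in [12, 14]. We show that here its bias term is a trace, and that this trace vanishes. The use of a backward martingale follows an idea of [14].

Let $p=\dim E_+$ and $n=d-p$. If $p=0$, the theorem follows from Theorem 2, because then $\|\eta\|_T^2\asymp|hD_T|^2+\kappa_Ta^2$.

Assume $p\ge1$. Rotate so that $E_+=\mathbb R^p\times0$, and write matrices in blocks of sizes $p$ and $n$. Then $b_{21}=0$. Empty blocks are omitted when $n=0$. Fix $\mu>0$ smaller than the real parts of all eigenvalues of $b_{11}$.

### Step 1. A Gaussian reference model

Fix a large integer $\tau$. Let $Y_\tau$ be the lower triangular Cholesky factor of $X_\tau$. Let $B$ be an independent $d\times d$ Brownian motion, whose first $p$ columns form $B^1$. For $t\ge\tau$, define
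$$Y=\begin{pmatrix}U&H'\\V&H\end{pmatrix},\qquad G=\binom UV,$$
$$dG=bG\,dt+dB^1,\qquad dH'=dB^{12},\qquad dH=\Big(b_{22}H+\frac{\alpha-d}2H^{-\top}\Big)dt+dB^{22}.$$
Then $S=HH^\top$ is an $n$-dimensional Wishart process with parameters $(b_{22},\alpha-p)$. Since $\alpha-p>n+1$, $H$ stays invertible. The martingale $z_t=e^{-tb}\pi_+G_t$ converges to a matrix $z$ of rank $p$ whose lower block is zero.

Let $\sigma$ be the first time $t\ge\tau$ at which one of the bounds
$$|U_t^{-1}|\le e^{-\mu t},\qquad|V_t|+|H_t|+|H'_t|+|H_t^{-1}|\le e^{t^{2/3}}$$
fails. We claim that $\mathbb P(\sigma=\infty)\to1$ as $\tau\to\infty$. Each of the next three statements holds for all $t\ge\tau$, with probability tending to one.

1. The processes $V,H,H'$ are bounded by a fixed power of $t$. Indeed, $b_{22}$ has no explosive eigenvalue, so their suprema over unit intervals have polynomially growing second moments.

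2. The bound on $U^{-1}$ holds. Indeed, $z_\tau z_\tau^\top\to Z$ and $\sup_t|z_t-z_\tau|\to0$ in probability, while $G_t=e^{tb}z_t+O(|V_t|)$.

3. We have $|H_t^{-1}|\le e^{C\sqrt t}$.

To prove the third statement, apply (5) to $S$. Write $L$ for the martingale appearing there, and put $\nu=\alpha-d-1>0$. Note that $\operatorname{Tr}S_\tau^{-1}\le\operatorname{Tr}X_\tau^{-1}=O_P(1)$. By the exponential martingale inequality, after any stopping time the process $\frac\nu2\langle L\rangle+2L$ falls $\lambda$ below its value at that time with probability at most $e^{-\nu\lambda/4}$.

Using this at time $\tau$ with $\lambda=\sqrt\tau$ gives $\int_\tau^t\operatorname{Tr}S^{-1}\le Ct$. So each interval $[j,j+1]$ with $j\ge\tau$ contains a time at which $\operatorname{Tr}S^{-1}\le C(j+1)$. Use the inequality again at the first such time, with $\lambda=\sqrt j$, and sum over $j$. This gives $\log\det S_t\ge-C\sqrt t$, which proves the claim.

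By Itô's formula, the drift of $YY^\top$ is the Wishart drift plus a symmetric matrix $\Delta$. We have $\Delta_{22}=0$, and $|\Delta_t|\le Ce^{2t^{2/3}}$ before $\sigma$. With $P_1=I_p\oplus0$, write $\Delta=\Delta'P_1+P_1\Delta'^\top$, where $|\Delta'|\le|\Delta|$.

The first block column of $Y^{-1}$ is
$$\binom I{-H^{-1}V}(U-H'H^{-1}V)^{-1}.$$
So before $\sigma$ the matrix $Y$ is invertible, and $\rho=\Delta'P_1Y^{-\top}$ satisfies $|\rho_t|\le Ce^{-\mu t/2}$. Moreover
$$d(YY^\top)=(\alpha I+bYY^\top+YY^\top b^\top)dt+(dB+\rho\,dt)Y^\top+Y(dB+\rho\,dt)^\top .$$

Set $X=YY^\top$ on $[\tau,\sigma]$, and continue after $\sigma$ with the Wishart dynamics. By Girsanov's theorem and weak uniqueness, $X$ has the true law under an equivalent measure. The total variation distance of this measure from $\mathbb P$ is $O(e^{-\mu\tau/2})$.

It therefore suffices to fix $\tau$ and work under $\mathbb P$. We approximate the statistics on $\{\sigma=\infty\}$ by statistics with the asserted behaviour, and let $\tau\to\infty$ at the end. On this event $Z=zz^\top$, and after time $\tau$,
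$$d\mathsf S_t(h,a)=\big\langle\Pi_Y(hY)+\tfrac a2Y^{-\top},\ dB+\rho\,dt\big\rangle.\tag{10}$$
From now on $\|\cdot\|_T$ is computed from $zz^\top$. Constants may depend on $\tau$, $\mathcal F_\tau$ and $z$.

### Step 2. The fluctuation

Let $R_t=G_t-e^{tb}z$. Then $dR=bR\,dt+dB^1$, and
$$R_t=-\int_t^\infty e^{(t-s)b}\pi_+\,dB^1_s+(I-\pi_+)\binom0{V_t}.\tag{11}$$
Enlarge the filtration to $\mathcal G_t=\mathcal F_t\vee\sigma(z)$. Gaussian regression of the future increments of $B^1$ on $z-z_t$ gives
$$dB^1=d\tilde B-\pi_+^\top q_+^\dagger\pi_+R\,dt,$$
where $\tilde B$ is a $\mathcal G$-Brownian motion. So in $\mathcal G$, $R$ is an Ornstein–Uhlenbeck process with matrix $\tilde b=b-\pi_+^\top q_+^\dagger\pi_+$.

This matrix equals $b$ on $E_0\oplus E_-$. On the quotient it is similar to $-b_{11}^\top$, because $bq_++q_+b^\top=\pi_+\pi_+^\top$. In particular $R$ grows at most polynomially.

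Let $Q_t=(\int_0^te^{s\tilde b}[I]ds)^{1/2}$. Applying (6) to $\tilde b$ gives, for $t\ge1$ and every matrix $k$ with $d$ columns,
$$|kQ_t|\asymp|k|+|k\,t^{J+1/2}\pi_0|,\qquad|Q_t^{-1}e^{t\tilde b}|\le C.\tag{12}$$

### Step 3. Linearizing the score

Apply Lemma 1 at $y=(e^{tb}z,0)=\bar U_t\oplus0$. It gives a symmetric $\Gamma_t$ and an antisymmetric $A_t\oplus0$. Put $F_t=\Gamma_te^{tb}z$ and $k_t=h-\Gamma_t$. All of these are linear in $h$ and smooth in $t$, and
$$(k_t)_{11}=\bar U_tA_t\bar U_t^{-1},\qquad (k_t)_{21}=0,\qquad (k_t)_{22}=h_{22},\qquad|\Gamma_t|\le Ce^{-\mu t}|F_t|.\tag{13}$$
On $d\times p$ matrices, let $\Pi_t$ be the projection onto $\mathcal S_de^{tb}z$. It acts as $\Pi_{\bar U_t}$ on the upper block and as the identity on the lower block. Define
$$K_tr=\Pi_t(k_tr-rA_t).$$

We claim that on $\{\sigma=\infty\}$, for a finite random $C$,
$$\Pi_Y(hY)+\frac a2Y^{-\top}=\left(F_t+K_tR_t,\ \binom0{\Pi_H(h_{22}H)+\frac a2H^{-\top}}\right)+e_t,\qquad|e_t|\le Ce^{-\mu t/2}(|F_t|+|\eta|).\tag{14}$$

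Call a term *small* if it is $O(e^{-\mu t+o(t)})$. Let $Y^\circ=\begin{pmatrix}\bar U&0\\V&H\end{pmatrix}$. The first block column of $(Y^\circ)^{-1}$ is small, so $Y=Y^\circ(I+\text{small})$. Hence $Y^{-\top}=(0\oplus H^{-\top})+\text{small}$ and $\Pi_Y=\Pi_{Y^\circ}+\text{small}$.

For symmetric $s_1,s_2$ and arbitrary $m$, put $w=(m-s_2V)\bar U^{-1}$. Then
$$\begin{pmatrix}s_1&w^\top\\w&s_2\end{pmatrix}Y^\circ=\begin{pmatrix}s_1\bar U&0\\m&s_2H\end{pmatrix}+\begin{pmatrix}w^\top V&w^\top H\\0&0\end{pmatrix}.$$
The last matrix is small relative to the first one on the right. The matrices of that first form make up a space of dimension $d(d+1)/2$. So $\Pi_Y$ equals the projection onto this space, up to a small error. Inserting this in (1), and bounding $\Gamma_t(Y-y)$ by (13), proves (14).

Define
$$\mathsf S_T^G=\int_{\tau+1}^T\langle F+KR,dB^1\rangle,\qquad\mathsf I_T^G=\int_{\tau+1}^T|F+KR|^2dt,$$
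where the stochastic integral is taken in $\mathcal G$. Let $\mathsf S^H_T,\mathsf I_T^H$ be the score and information of the Wishart process $S$ on $[\tau+1,T]$, in direction $(h_{22},a)$.

We have $|\eta|=o(\|\eta\|_T)$ uniformly. For any $\varepsilon>0$ and any fixed $t_0$,
$$\int_\tau^Te^{-\varepsilon t}(|F_t|^2+|\eta|^2)\,dt\le C(t_0,\varepsilon)|\eta|^2+e^{-\varepsilon t_0}\|\eta\|_T^2 .$$
The left side is thus $o(\|\eta\|_T^2)$. Since the $\mathcal G$-drift of $B$ grows at most polynomially, the contributions of $e_t$ and $\rho_t$ to (10) are negligible. So is the contribution of $[0,\tau+1]$.

Checking this on a $\|\cdot\|_T$-orthonormal basis, which can be chosen $\mathcal G_\tau$-measurable, we obtain uniformly over $\|\eta\|_T\le1$
$$\mathsf S_T=\mathsf S_T^G+\mathsf S_T^H+o_P(1),\qquad\sqrt{\mathsf I_T}=\sqrt{\mathsf I_T^G+\mathsf I_T^H}+o_P(1).\tag{15}$$

### Step 4. The size of $K_t$

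Let $Q=Q_s$ with $s\ge1$. Write $|K_tQ|$ for the Hilbert–Schmidt norm of $r\mapsto K_t(Qr)$. We show that, uniformly in $s$, $t$ and $h$,
$$|K_tQ|\asymp|k_tQ|+|Q|\,|A_t|.\tag{16}$$
The upper bound is clear. Dropping the index $t$ and taking adjoints, we have
$$|Q(k^\top m+mA)|\le|KQ|\,|m|\qquad\text{for }m\in\mathcal S_de^{tb}z.\tag{17}$$
Suppose $m=vw^\top$ with $v,w$ unit vectors. Since $Aw\perp w$, the two terms on the left are orthogonal. Hence $|Qv|\,|Aw|\le|KQ|$.

Let $v_1,w_1$ be top left and right singular vectors of $e^{tb}z$, with singular value $\sigma_1$.

- If $n\ge1$, we may take any $v\perp E_+$ and any $w$. By (12) and $E_0\cap E_+=0$, some such $v$ has $|Qv|\asymp|Q|$. So $|Q||A|\lesssim|KQ|$.
- If $n=0$, then $Q\asymp I$, and we take $m=v_1w_1^\top$.

In both cases $|Q|\,|Aw_1|\lesssim|KQ|$.

Now take $m=c\,e^{tb}z/\sigma_1$ with $c\in\mathcal S_d$, and apply the matrix in (17) to $w_1$. This gives $|Qk^\top cv_1|\lesssim|KQ|\,|c|$. Every vector $v$ equals $cv_1$ for some symmetric $c$ with $|c|\le2|v|$. So $|kQ|\lesssim|KQ|$. If $n=0$, then also $|A|^2=-\operatorname{Tr}k^2\le|k|^2$. This proves (16).

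### Step 5. The size of the information

In this step, expectations are conditional on $\mathcal G_\tau$. Put
$$\mathsf F_T(h)=\int_{\tau+1}^T|F_t|^2dt,\qquad\mathsf K_T(h)=\int_{\tau+1}^T\mathbb E|K_tR_t|^2dt .$$
By (12), $\mathbb E|K_tR_t|^2\asymp|K_tQ_t|^2$. Then (12), (13) and (16) give
$$\mathsf F_T(h)+\mathsf K_T(h)\asymp\|h\|_T^2.\tag{18}$$
This yields the upper bound for $\mathsf I^G_T$.

For the lower bound we use a block small-ball argument, in the spirit of [15]. By (13), $|A_t|^2=-\operatorname{Tr}\big((k_t)_{11}^2\big)$. Hence
$$|k_tQ|^2+|Q|^2|A_t|^2=|hQ|^2+|Q|^2\big(-\operatorname{Tr}h_{11}^2\big)^++O(|Q|^2|h||\Gamma_t|).\tag{19}$$
For fixed $Q$, the main term does not depend on $t$. The error satisfies
$$\int_{\tau+1}^T|Q_t|^2|h||\Gamma_t|\,dt\lesssim|h|\,\mathsf F_T(h)^{1/2}=o(\|h\|_T^2).$$

Cut $[T/2,T]$ into $d^2$ equal intervals $[t_j,t_{j+1}]$. Let $I_j$ be the contribution of the $j$th interval to $\mathsf I_T^G$. Given $\mathcal G_{t_j}$, the restriction of $F+KR$ to this interval is a Gaussian element of $L^2$. Its total variance is
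$$v_j(h)=\int_{t_j}^{t_{j+1}}|K_tQ_{t-t_j}|^2dt\ \ge\ c\,\mathsf K_T(h)-o(\|h\|_T^2)$$
for some $c>0$. The inequality follows from (16) and (19), because $Q_{t-t_j}^2\asymp Q_T^2$ on the second half of the interval.

A Gaussian element $\chi$ with total variance $v$ and any mean satisfies $\mathbb Ee^{-\lambda|\chi|^2}\le(1+2\lambda v)^{-1/2}$. Therefore
$$\mathbb P\big(I_j(h)<\varepsilon v_j(h)\big)\le2\sqrt\varepsilon\qquad\text{for every $\mathcal G_{t_j}$-measurable }h.\tag{20}$$

Use $\|\cdot\|_T$-orthonormal coordinates. Pass to a subsequence along which the tight forms $I_j,\mathsf I_T^G$ and the bounded deterministic forms $v_j,\mathsf F_T,\mathsf K_T$ converge jointly. In the limit, $v_j\ge c\,\mathsf K$. By the portmanteau theorem, (20) holds in the limit when $h$ is a continuous function of $I_1,\dots,I_{j-1}$. By a.s. approximation and Fatou's lemma, it also holds for Borel functions.

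Choose $h$ measurably in $\ker(I_1+\dots+I_{j-1})\setminus\ker\mathsf K$ whenever this set is nonempty. Then $I_j(h)>0$ a.s. So the kernel loses a dimension at each step until it lies in $\ker\mathsf K$. After $d^2$ steps, $\ker\mathsf I^G\subset\ker\mathsf K$.

On $\ker\mathsf K$ we have $\mathsf I^G=\mathsf F$, which is positive definite there by (18). Every limit point of $\mathsf I^G_T$ is therefore positive definite. That is, $\mathsf I^G_T(h)\asymp_P\|h\|_T^2$.

The matrix $b_{22}$ has no explosive part and has the same $\kappa_T$ as $b$. Let $D_T'$ be its normalizing matrix. Theorem 2, applied to $S$, gives
$$\mathsf I_T^H\asymp_P|h_{22}D_T'|^2+\kappa_Ta^2 .$$
Projection onto the last $n$ coordinates conjugates $b|_{E_0\oplus E_-}$ to $b_{22}$. The lower rows of $k_t$ are $(0,h_{22})$. So (12) gives $|h_{22}D'_T|^2\lesssim\int_{\tau+1}^T|k_tQ_t|^2dt\lesssim\|h\|_T^2$. We conclude that
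$$\mathsf I_T^G+\mathsf I_T^H\asymp_P\|\cdot\|_T^2.\tag{21}$$

### Step 6. The bias vanishes

Let $\mathcal A$ be generated by $\mathcal F_\tau$ and all increments of $B$, except those of $B^{11}$ on $[\tau,\tau+1]$. By (11), $(R_t)_{t\ge\tau+1}$ is $\mathcal A$-measurable, and so is $H$. Given $\mathcal A$, the upper block of $z$ is a nondegenerate Gaussian. So on $\mathcal A\vee\sigma(z)$, the measure $\mathbb P$ is equivalent to the product $\mathbb Q$ of its two marginals. Tightness and limits in probability are the same under both measures.

The integrands of $\mathsf S^G+\mathsf S^H$ against $B^{21}$ and $B^{22}$ involve only $z$, $V_t$ and $H_t$. This is because the lower block of $K_tR_t$ is $h_{22}V_t-V_tA_t$. By (11), the integrand against $B^{11}$ involves only $\mathcal F_\tau$, $z$, $B^{21}$ and the increments of $B^{11}$ *after* $t$.

Under $\mathbb Q$, the right-point Riemann sums of this last integral converge to a backward Itô integral. Its left-point sums converge to the corresponding term of $\mathsf S^G$. The difference is a quadratic covariation. Since $dR=bR\,dt+dB^1$, it equals the time integral of the trace of the operator
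$$\Pi_{\bar U}\circ\Theta\ \text{ on }\mathcal M_p,\qquad\text{where }\Theta r=\bar UA\bar U^{-1}r-rA .$$

**This trace is zero.** The operator $\Theta$ has trace zero on $\mathcal M_p$. The kernel of $\Pi_{\bar U}$ is $\bar U\,\mathfrak{so}(p)$, and
$$\Theta(\bar UA')=\bar U(AA'-A'A)\qquad\text{for }A'\in\mathfrak{so}(p).$$
So $\Theta$ preserves this kernel and acts on it as $\operatorname{ad}A$, which is traceless. Subtracting the two traces gives $\operatorname{tr}(\Pi_{\bar U}\Theta)=0$.

Now reveal the randomness in the following order:

1. $\mathcal F_\tau$ and $z$;
2. $(B^{21},B^{22})$, forward in time;
3. the increments of $B^{11}$ after $T$;
4. the increments of $B^{11}$, backward from $T$ to $\tau+1$.

In this filtration and under $\mathbb Q$, $\mathsf S_T^G+\mathsf S_T^H$ is the terminal value of a continuous local martingale. Its terminal bracket is exactly $\mathsf I_T^G+\mathsf I_T^H$.

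By (21) and Lenglart's inequality, this score is tight on a $\|\cdot\|_T$-orthonormal basis. Together with (15), this gives $\mathsf I_T\asymp_P\|\cdot\|_T^2$ and $\sup_{\|\eta\|_T\le1}|\mathsf S_T(\eta)|=O_P(1)$. Since $\mathsf I_T(\hat\theta_T-\theta)=\mathsf S_T(\hat\theta_T-\theta)$, part (a) follows.

### Step 7. The central limit theorem

Let $E_0=0$. Given $\mathcal G_\tau$, $R$ is a stable Ornstein–Uhlenbeck process, so its mean and correlations decay exponentially. For $\|h\|_T\le1$ we have $|h|^2\le1/T$, and therefore
$$\mathbb E\Big(\int\langle F,KR\rangle dt\Big)^2\lesssim|h|^2\mathsf F_T(h)\lesssim\frac1T,\qquad\operatorname{Var}\int|KR|^2dt\lesssim T|h|^4\le\frac1T .$$
By Theorem 2, $\mathsf I^H_T/T$ tends to a deterministic form $\mathsf I^H$. Let $\bar{\mathsf I}_T=\mathsf F_T+\mathsf K_T+T\,\mathsf I^H$, which is $\mathcal G_\tau$-measurable. In a $\bar{\mathsf I}_T$-orthonormal basis of $\mathcal H$, the bracket in Step 6 tends to the identity. The martingale central limit theorem then gives, under $\mathbb Q$,
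$$\bar{\mathsf I}_T^{-1/2}(\mathsf S_T^G+\mathsf S_T^H)\Rightarrow\mathcal N(0,I).\tag{22}$$

For any fixed $t_0$, the integral over $[\tau+1,t_0]$ is negligible. After deleting it, we can put all the noise up to time $t_0$ into the initial σ-field. So (22) is mixing, that is, stable with a limit independent of $\mathcal A\vee\sigma(z)$. It therefore also holds under $\mathbb P$.

Finally, on $\{\sigma=\infty\}$ the matrix $O_T=\mathsf I_T^{-1/2}\bar{\mathsf I}_T^{1/2}$ satisfies $O_T^\top O_T\to I$. Being a product of two positive definite matrices, it has positive eigenvalues. Its only possible limit point is thus $I$. Since
$$\mathsf I_T^{1/2}(\hat\theta_T-\theta)=O_T\,\bar{\mathsf I}_T^{-1/2}\mathsf S_T,$$
part (b) follows from (15) and (22). ∎

**Remark.** Suppose $E_+=\mathbb R^d$ and $\alpha>d+1$ is estimated nonetheless, as a free parameter. By (13), $|\operatorname{Tr}h|=|\operatorname{Tr}\Gamma_t|$ for all $t$, so $|\operatorname{Tr}h|\le Ce^{-\mu T}\|h\|_T$. The cross term in (3) is then negligible, while $L_T$ and $\langle L\rangle_T$ converge a.s. Hence estimating $\alpha$ changes $\hat b_T$ by $o_P(1)$ in the norm $\|\cdot\|_T$.
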